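\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\allowdisplaybreaks

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{pro}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{prob}{Problem}

\def\hyh{{\cal H}}
\def\CC{{\cal C}}
\def\TT{{\cal T}}
\def\EE{{\mathbb E}}
\def\PP{{\mathbb P}}
\def\eps{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\renewcommand{\labelenumi}{\rm(\roman{enumi})}

\begin{document}

\title{The threshold for equality of list-color functions and chromatic polynomials of uniform hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dong and Zhang [arXiv:2305.02497] proved that the list-color function $P_l(\hyh,k)$ of an $r$-uniform hypergraph $\hyh$ with $m$ edges equals its chromatic polynomial $P(\hyh,k)$ when $k\ge m-1$. We show that $k\ge 1+(120rm)^{1/(r-1)}$ suffices, and that the exponent $1/(r-1)$ is best possible for every $r\ge2$. For graphs, we show that the optimal threshold has order $m/\log m$. We also prove equality for every uniform hypergraph of maximum degree $\Delta$ when $k\ge10\Delta$, and for every hypergraph of order $n$ when $k\ge 4n$.
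\end{abstract}

\section{Introduction}

All hypergraphs $\hyh=(V,E)$ in this article are finite. Their edges have size at least two and are pairwise incomparable under inclusion. If all edges have size $r$, then $\hyh$ is \textit{$r$-uniform}. The \textit{degree} of a vertex is the number of edges containing it. For $A\subseteq E$, write $V(A)$ for the union of the edges in $A$, and $c(A)$ for the number of components of $(V,A)$.

Logarithms are natural, $[k]=\{1,\dots,k\}$, and $x^{\pm}=\max\{\pm x,0\}$. For a random variable $Y$ and an event ${\cal A}$, we write $\EE[Y;{\cal A}]$ for $\EE[Y{\bf 1}_{\cal A}]$.

\subsection{Counting colorings and list-colorings}

A coloring of $V$ is \textit{proper} if no edge is monochromatic. The \textit{chromatic polynomial} $P(\hyh,k)$ counts the proper colorings with colors from $[k]$. A \textit{$k$-assignment} $L$ gives each vertex $v$ a set $L(v)$ of $k$ colors, and $P(\hyh,L)$ counts the proper colorings in which each $v$ has a color from $L(v)$. The minimum of $P(\hyh,L)$ over all $k$-assignments is the \textit{list-color function} $P_l(\hyh,k)$, a notion due to Kostochka and Sidorenko~\cite{KS}. Clearly $P_l(\hyh,k)\le P(\hyh,k)$.

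For $\emptyset\ne K\subseteq V$, put $\alpha(K)=k-\left|\bigcap_{v\in K}L(v)\right|$. For $A\subseteq E$, let $\beta(A,L)$ be the product of $k-\alpha(K)$ over the vertex sets $K$ of the components of $(V,A)$. Inclusion-exclusion gives
\begin{equation}\label{ie}
P(\hyh,L)=\sum_{A\subseteq E}(-1)^{|A|}\beta(A,L),
\qquad
P(\hyh,k)=\sum_{A\subseteq E}(-1)^{|A|}k^{c(A)}.
\end{equation}

Let $\tau'(\hyh)$ be the least positive integer $q$ such that $P_l(\hyh,k)=P(\hyh,k)$ for all integers $k\ge q$. Let $\tau_r(m)$ be the maximum of $\tau'(\hyh)$ over the $r$-uniform hypergraphs with $m$ edges.

\subsection{Results}

For a graph $G$ with $n$ vertices and $m$ edges, Donner~\cite{Donner} proved that $\tau'(G)$ is finite. Equality of the two functions was then established for $k>n^{10}$ by Thomassen~\cite{Thomassen}, for $k\ge1.1346(m-1)$ by Wang, Qian and Yan~\cite{WQY17}, and for $k\ge m-1$ by Dong and Zhang~\cite{DZ23}. The last two results were carried over to uniform hypergraphs in \cite{WQY20} and \cite{DZ} respectively.

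\begin{theo}[\cite{DZ}]\label{old1}
If $\hyh$ is a uniform hypergraph with $m$ edges and $k\ge m-1$, then $P_l(\hyh,k)=P(\hyh,k)$.
\end{theo}

Better bounds are known when the intersections of edges are restricted. For example, let $\rho$ be the minimum of $|e\setminus e'|$ over distinct edges $e,e'$. If $\rho\ge2$ and $m\ge\rho^3/2+1$, then $k\ge\frac{2.4(m-1)}{\rho\log(m-1)}$ suffices~\cite{ZD24}. For graphs, Zhang and Dong recently found a bound of a different kind.

\begin{theo}[\cite{ZD26}]\label{old2}
If $G$ is a graph with maximum degree $\Delta\ge3$ and $k\ge23.41\Delta$, then $P_l(G,k)=P(G,k)$.
\end{theo}

Our main result lowers the exponent of $m$ in Theorem~\ref{old1} from $1$ to $1/(r-1)$. It needs no condition on the intersections of edges, and it applies to non-uniform hypergraphs too.

\begin{theo}\label{main}
Let $\hyh=(V,E)$ be a hypergraph and let $k\ge2$ be an integer with
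\begin{equation}\label{cond}
80k\sum_{e\in E}\frac{|e|}{(k-1)^{|e|}}\le1.
\end{equation}
Then $P(\hyh,L)\ge P(\hyh,k)$ for every $k$-assignment $L$, with equality if and only if $L$ is constant on each edge. In particular, if $\hyh$ is $r$-uniform with $m\ge1$ edges, then $P_l(\hyh,k)=P(\hyh,k)$ whenever
$$
k\ge1+(120rm)^{1/(r-1)}.
$$
\end{theo}

For instance, $k\ge1+19\sqrt m$ suffices when $r=3$. The constants are not optimized, and Theorem~\ref{old1} remains better for small $m$. When $r=2$, Theorem~\ref{main} does not improve the threshold, and we use a separate argument.

\begin{theo}\label{graph}
If $G$ is a graph with $m\ge2$ edges and $k\ge10m/\log m$, then $P_l(G,k)=P(G,k)$.
\end{theo}

The next result shows that Theorem~\ref{main} has the right exponent and that Theorem~\ref{graph} is sharp up to a constant factor.

\begin{theo}\label{lower}
Let $r,k\ge2$ and $m\ge48k^{r-1}\log k$ be integers. Then some connected $r$-uniform hypergraph $\hyh$ with $m$ edges has $P_l(\hyh,k)<P(\hyh,k)$.
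\end{theo}

Taking $k=\lfloor(m/(48\log m))^{1/(r-1)}\rfloor$ in Theorem~\ref{lower}, we obtain the following conclusion.

\begin{cor}\label{cor}
For each $r\ge2$ and all sufficiently large $m$,
$$
\left(\frac{m}{48\log m}\right)^{1/(r-1)}<\tau_r(m)<2+(120rm)^{1/(r-1)}.
$$
Moreover, $\tau_2(m)=\Theta(m/\log m)$.
\end{cor}

Let $\chi$ and $\chi_l$ denote the chromatic and list chromatic numbers, and let $\tau(G)=\max\{\tau'(G),\chi(G)\}$. Kaul et al.~\cite{Kaul} asked for the asymptotic behavior of the maxima of $\tau(G)$ and of $\tau(G)-\chi_l(G)$ over graphs with at most $m$ edges, and placed both between $\Omega(\sqrt m)$ and $O(m)$. As $\chi_l(G)\le\sqrt{2m}+1$, Corollary~\ref{cor} shows that both are $\Theta(m/\log m)$.

Our last result improves Theorem~\ref{old2} and extends it to uniform hypergraphs. It also confirms Conjecture~1 of~\cite{DZ3}, which asserts that $\tau'(\hyh)\le c|V|$ for all uniform hypergraphs and an absolute constant $c$.

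\begin{theo}\label{degree}
Let $\hyh$ be a hypergraph with $n$ vertices and maximum degree $\Delta$. Then $P_l(\hyh,k)=P(\hyh,k)$ if $k\ge4n$, or if $\hyh$ is uniform and $k\ge10\Delta$.
\end{theo}

Theorem~\ref{main} is a consequence of Propositions~\ref{gain}, \ref{step1} and~\ref{step2}, which occupy Sections~\ref{sec2} and~\ref{sec3}. Theorems~\ref{graph}, \ref{lower} and~\ref{degree} are proved in Sections~\ref{sec4}, \ref{sec5} and~\ref{sec6} respectively.

\section{Estimates for one color class}\label{sec2}

Throughout this section and the next, $\hyh=(V,E)$ and $k\ge2$ satisfy (\ref{cond}), and $L$ is a $k$-assignment. We set $\eps=1/16$ and $p=1/(k-1)$.

Under (\ref{cond}), far more than $k$ edges may share all but one of their vertices, so the terms of (\ref{ie}) cancel heavily. We therefore work with random color classes instead of edge sets.

\subsection{Heavy blocks}

Partition $V$ into \textit{blocks} $W_1,\dots,W_s$, where two vertices are in the same block if and only if they have the same list. Let $L_i$ be the list on $W_i$, and let $L_S=\bigcap_{i\in S}L_i$ for $\emptyset\ne S\subseteq[s]$. Thus $|L_S|\le k-1$ when $|S|\ge2$. Let $\CC=\bigcup_iL_i$, and for $c\in\CC$ let $V_c=\{v:c\in L(v)\}$.

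For $X\subseteq V$, let $f(X)=1$ if $X$ contains no edge, and $f(X)=0$ otherwise. Let $R$ contain each vertex independently with probability $1/k$. By (\ref{cond}),
\begin{equation}\label{q}
q:=\PP(f(R)=0)\le\sum_{e\in E}k^{-|e|}\le\frac1{160k}.
\end{equation}
For $i\in[s]$ and $X\subseteq V$, define
$$
M_i(X)=\PP\big((X\cap W_i)\cup(R\setminus W_i)\text{ contains an edge}\big).
$$

A \textit{state} is a pair $\xi=(X,\theta)$ with $X\subseteq V$ and $\theta\in[\frac14,\frac12]^s$. The block $W_i$ is \textit{heavy} in $\xi$ if $M_i(X)>\theta_i$, and $B=B(\xi)$ is the set of all such $i$. A block disjoint from $X$ is never heavy, because $M_i(\emptyset)\le q<\frac14$. Treating a set like an edge when it is likely to be completed to one is in the spirit of Rossman's closure operation~\cite{Rossman}.

In a \textit{random state}, $X$ is distributed as $R$, and $\theta$ is uniform and independent of $X$. The \textit{coordinates} $\xi_i=(X\cap W_i,\theta_i)$ are then independent, and $\xi_i$ determines whether $i\in B$.

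We shall use Harris' inequality~\cite{Harris}: for independent real random variables, an increasing event and a decreasing event are non-positively correlated. Our variables are the indicators of $v\in X$ and the numbers $-\theta_i$. Thus the events $v\in X$, $i\in B$ and $f(X)=0$ are increasing.

Let $u(\xi)$ be the indicator of $B=\emptyset$, and let $u_c(\xi)$ be the indicator that $c\in L_i$ for all $i\in B$. Define
$$
g=f(X)-u,\qquad g_c=f(X\cap V_c)u_c-u,\qquad a=\sum_{c\in\CC}g_c-kg,
$$
and
$$
h=f(X)+\frac ak=u+\frac1k\sum_{c\in\CC}g_c.
$$
The function $a$ will measure what one color class gains when $[k]$ is replaced by $L$. Explicitly,
\begin{equation}\label{a}
a=\begin{cases}
k(1-f(X))-\sum_{c\in\CC}\big(1-f(X\cap V_c)\big),&\text{if }B=\emptyset;\\[2pt]
\sum_{c\in L_B}f(X\cap V_c)-kf(X),&\text{if }B\ne\emptyset.
\end{cases}
\end{equation}

To control these functions, we form a family $\TT$ of non-empty sets, with repetitions allowed and with weights $\omega$. Each edge $e$ contributes itself with weight $1$. It also contributes each non-empty \textit{trace} $e\cap W_i$ with weight $4k^{-|e\setminus W_i|}$. Sums over $T$ always range over $\TT$. By (\ref{cond}),
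\begin{equation}\label{mass}
\sum_T|T|\,\omega(T)p^{|T|}\le5\sum_{e\in E}|e|p^{|e|}\le\frac\eps k.
\end{equation}
Put $w(X)=\sum_{T\subseteq X}\omega(T)$. Write $\EE_\theta$ and $\PP_\theta$ for averaging over $\theta$ with $X$ fixed, and let $\bar h(X)=\EE_\theta h(X,\theta)$.

\begin{lem}\label{basic}
The following hold.
\begin{enumerate}
\item In a random state, $\sum_i\PP(i\in B)\le\eps/k$.
\item $\EE_\theta|g_c(X,\theta)|\le w(X\cap V_c)$ for all $X\subseteq V$ and $c\in\CC$.
\item If $F\in\{f,\bar h\}$ and $X\subseteq V$, then $F(\emptyset)=1$, $|F(X)|\le1+w(X)$, and for each $v\in X$,
$$
|F(X)-F(X\setminus\{v\})|\le\sum_{T:\,v\in T\subseteq X}\omega(T)\big(1+w(X\setminus T)\big).
$$
\end{enumerate}
\end{lem}

\begin{proof}
Let $X'\subseteq X$. The probability over $\theta$ that $W_i$ is heavy in $(X,\theta)$ but not in $(X',\theta)$ is at most $4(M_i(X)-M_i(X'))$. By the union bound,
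\begin{equation}\label{cross}
4\big(M_i(X)-M_i(X')\big)\le\sum_{\substack{\text{traces }T\subseteq X\cap W_i\\T\not\subseteq X'}}\omega(T).
\end{equation}
Taking $X'=\emptyset$, we see that $\PP_\theta(i\in B)$ is at most the total weight of the traces in $X\cap W_i$. Now (i) follows from (\ref{mass}).

Also $|g_c|\le1$, and $g_c\ne0$ only if $X\cap V_c$ contains an edge or some block inside $V_c$ is heavy. This gives (ii).

Part (iii) is clear for $f$, and it is clear that $\bar h(\emptyset)=1$. We claim that for every state and every $i$,
\begin{equation}\label{range}
-w(X\setminus W_i)\le h(X,\theta)\le1.
\end{equation}
If $B\ne\emptyset$, then $0\le h\le1$. If $B=\emptyset$, then $h=1-\frac1k\sum_c(1-f(X\cap V_c))$. The colors in $L_i$ contribute at most $k$ to this sum. Any other contributing color $c$ has an edge inside $(X\setminus W_i)\cap V_c$, and each edge lies in at most $k$ of the sets $V_c$. This proves (\ref{range}), and hence the bound on $|\bar h|$.

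Finally, let $v\in X\cap W_i$, and compare the states $(X,\theta)$ and $(X\setminus\{v\},\theta)$. If they have the same heavy blocks, then only the $k$ terms $g_c$ with $c\in L_i$ can differ. In this case the values of $h$ differ by at most the number of edges $e$ with $v\in e\subseteq X$. Otherwise they differ by at most $1+w(X\setminus W_i)$, by (\ref{range}). By (\ref{cross}), the probability of the second case is at most the total weight of the traces $T$ with $v\in T\subseteq X$. Such a trace lies in $W_i$, so $w(X\setminus W_i)\le w(X\setminus T)$, and (iii) follows.
\end{proof}

\subsection{A variance inequality}

In this subsection, $\xi_1,\dots,\xi_s$ are independent random variables with arbitrary distributions. A bounded function $\phi$ of them has a Hoeffding decomposition $\phi=\sum_{S\subseteq[s]}\phi_S$ (see~\cite{ES}). Its terms are pairwise orthogonal, and
$$
\EE[\phi\mid\xi_i,\ i\in I]=\sum_{S\subseteq I}\phi_S\qquad\text{for all }I\subseteq[s].
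$$
Let $\EE_c$ denote conditional expectation given all $\xi_i$ with $c\in L_i$. Then, for any ${\cal D}\subseteq\CC$,
\begin{equation}\label{drop}
\sum_{c\in{\cal D}}\Var(\EE_c\phi)=\sum_{S\ne\emptyset}|{\cal D}\cap L_S|\,\EE\phi_S^2.
\end{equation}

This is the computation behind the variance drop lemma of Madiman and Barron~\cite{MB}. We use it to prove a stability statement of Loomis--Whitney type for rare events. Related stability results were obtained with entropy by Ellis, Friedgut, Kindler and Yehudayoff~\cite{EFKY}.

\begin{lem}\label{stab}
Let $\phi$ and $\phi^c$ $(c\in\CC)$ be $\{0,1\}$-valued functions of $\xi_1,\dots,\xi_s$, where $\phi^c\le\phi$ and $\phi^c$ depends only on the $\xi_i$ with $c\in L_i$. Let $\gamma=\EE\phi$ and $\gamma_c=\EE\phi^c$, and assume that $\gamma\le1/(160k)$. Then
\begin{enumerate}
\item $\sum_c\gamma_c\le(k+1)\gamma$; and
\item $\sum_c\gamma_c\le(k-\frac13)\gamma$ if $\EE[\phi\mid\xi_i]\le\frac12$ for all $i$.
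\end{enumerate}
\end{lem}

\begin{proof}
We have $\gamma_c(1-\gamma)=\Cov(\phi^c,\phi)=\Cov(\phi^c,\EE_c\phi)$ and $\Var\phi^c\le\gamma_c$. The Cauchy--Schwarz inequality therefore gives $\gamma_c(1-\gamma)^2\le\Var(\EE_c\phi)$.

Let $U=\sum_i\phi_{\{i\}}$ and $b=\EE U^2$, so that $b\le\Var\phi\le\gamma$. Since $|L_S|\le k-1$ for $|S|\ge2$, (\ref{drop}) yields
\begin{equation}\label{lev}
(1-\gamma)^2\sum_c\gamma_c\le(k-1)\gamma+b.
\end{equation}
As $b\le\gamma$ and $(k+1)(1-\gamma)^2\ge k$, (i) follows.

In (ii), the variables $\phi_{\{i\}}=\EE[\phi\mid\xi_i]-\gamma$ are independent, have mean zero, and have absolute value at most $\frac12$. Hence $\EE U^4\le3b^2+b/4$. By H\"older's inequality,
$$
b=\EE[\phi U]\le\gamma^{3/4}(3b^2+b/4)^{1/4}.
$$
Thus $b\le\gamma(3\gamma+\frac14)^{1/3}\le0.64\gamma$, as $\gamma\le1/320$. Now (ii) follows from (\ref{lev}), because
$$
(k-\tfrac13)(1-\gamma)^2\ge k-\tfrac13-\tfrac1{80}>k-0.36.\qedhere
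$$
\end{proof}

\subsection{Lower bounds for the gain}

For a random state, define
\begin{align*}
\Gamma_0&=\PP(B=\emptyset,\ f(X)=0),& A_0&=\EE[a;B=\emptyset],\\
\Gamma_1&=\PP(B\ne\emptyset,\ f(X)=1),& A_1&=\EE[a^+;B\ne\emptyset].
\end{align*}
These numbers can be exponentially small in $k$, so every error term in Section~\ref{sec3} will be bounded in terms of them.

\begin{pro}\label{gain}
The following hold.
\begin{enumerate}
\item $A_0\ge\Gamma_0/3$.
\item $\EE[\,|a|\,;B=\emptyset,\ v\in X]\le A_0+3\Gamma_0$ for every $v\in V$.
\item $\EE[a^-;B\ne\emptyset]\le\Gamma_1/32$.
\item $A_1\ge\Gamma_1/5$.
\end{enumerate}
\end{pro}

\begin{proof}
(i) Let $\nu$ be the law of a random state conditioned on $B=\emptyset$. The coordinates remain independent under $\nu$. Put $\phi=1-f(X)$ and $\phi^c=1-f(X\cap V_c)$, so that $a=k\phi-\sum_c\phi^c$ by (\ref{a}).

Harris' inequality gives $\gamma:=\EE_\nu\phi\le q$. Applied to the coordinates other than $\xi_i$, it also gives
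$$
\EE_\nu[\phi\mid\xi_i]\le M_i(X)\le\theta_i\le\tfrac12.
$$
By (\ref{q}) and Lemma~\ref{stab}(ii), $\EE_\nu a\ge\gamma/3$. Multiplying by $\PP(B=\emptyset)$ proves (i).

(ii) Let $v\in W_i$. Under $\nu$ we have $a^-\le\sum_{c\notin L_i}\phi^c$. This sum is independent of $\xi_i$, and its mean is at most $k\gamma$ by the proof of (i). Also $\nu(v\in X)\le1/k$ by Harris' inequality. Thus $\EE_\nu[a^-;v\in X]\le\gamma$.

Now condition $\nu$ on $v\notin X$. The coordinates are still independent, and by Harris' inequality the mean of $\phi$ is still at most $q$. Lemma~\ref{stab}(i) gives $\EE_\nu[a;v\notin X]\ge-\EE_\nu[\phi;v\notin X]\ge-\gamma$. Therefore
$$
\EE_\nu[\,|a|\,;v\in X]=\EE_\nu a-\EE_\nu[a;v\notin X]+2\EE_\nu[a^-;v\in X]\le\EE_\nu a+3\gamma,
$$
and we multiply by $\PP(B=\emptyset)$ again.

(iii) Applying Harris' inequality within $\xi_i$, with the other coordinates fixed, we get
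\begin{align*}
\PP\big(i\in B,\ B\setminus\{i\}\ne\emptyset,\ f(X)=1\big)
&\le\PP(i\in B)\,\PP\big(B\setminus\{i\}\ne\emptyset,\ f(X)=1\big)\\
&\le\PP(i\in B)\,\Gamma_1.
\end{align*}
Summing over $i$ and using Lemma~\ref{basic}(i),
\begin{equation}\label{two}
\PP(|B|\ge2,\ f(X)=1)\le\frac{\eps\Gamma_1}{2k}=\frac{\Gamma_1}{32k}.
\end{equation}
By (\ref{a}), $a\ge0$ if $|B|=1$, and $a\ge-kf(X)$ if $|B|\ge2$. This proves (iii).

(iv) Condition on $B=\{i\}$ and on the value of $\xi_i$. The other coordinates remain independent. Let $z$ be the conditional probability that $f(X)=1$. Then
$$
1-z\ge M_i(X)-\sum_{j\ne i}\PP(j\in B)\ge\frac14-\frac\eps k\ge\frac7{32},
$$
where the probabilities in the sum are unconditional.

Apply (\ref{drop}) to $f=f(X)$ in the conditional space, with ${\cal D}=L_i$. As $\xi_i$ is constant, only sets $S$ with $i\notin S$ contribute, and these have $|L_i\cap L_S|\le k-1$. By (\ref{a}), $a=\sum_{c\in L_i}(f(X\cap V_c)-f)^2$. Since conditional expectation minimizes the mean square error, in this space
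$$
\EE a\ge\sum_{c\in L_i}\big(\Var f-\Var(\EE_cf)\big)\ge\Var f=z(1-z)\ge\frac{7z}{32}.
$$
Averaging over $\xi_i$, summing over $i$ and using (\ref{two}), we obtain
$$
A_1\ge\frac7{32}\,\PP(|B|=1,\ f(X)=1)\ge\frac7{32}\cdot\frac{63}{64}\,\Gamma_1\ge\frac{\Gamma_1}5.\qedhere
$$
\end{proof}

\section{The difference $P(\hyh,L)-P(\hyh,k)$}\label{sec3}

In this section, we pass from one color class to whole colorings. Color the vertices independently and uniformly from $[k]$, and let $Y_1,\dots,Y_k$ be the color classes. Attach an independent uniform vector from $[\frac14,\frac12]^s$ to each class. This gives exchangeable states $\eta_1,\dots,\eta_k$, each distributed as a random state. With $n=|V|$, put
$$
Z_L=\frac{P(\hyh,L)}{k^n},\qquad
Z_k=\frac{P(\hyh,k)}{k^n}=\EE\prod_{t=1}^kf(Y_t),\qquad
Z^*=\EE\prod_{t=1}^kh(\eta_t).
$$
We shall compare both $Z_L$ and $Z_k$ with $Z^*$. Note that $\eps\exp(\eps)<1/15$. We also need the following fact about a uniformly random coloring from any $k$-assignment.
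\begin{itemize}
\item[$(*)$] Given the class of one color, the vertices outside it are colored independently, and each takes any prescribed color with probability at most $p$.
\end{itemize}

\begin{pro}\label{step1}
$|Z_L-Z^*|\le\frac1{15}\left(\Gamma_0+\Gamma_1+\frac12A_1\right)$.
\end{pro}

\begin{proof}
For $0\le j\le k$ and ${\bf c}=(c_1,\dots,c_j)\in\CC^j$, define
$$
Q({\bf c})=\EE\Big[\prod_{t\le j}g_{c_t}(\eta_t)\prod_{t>j}u(\eta_t)\Big].
$$
By exchangeability, $Q$ is symmetric in $c_1,\dots,c_j$, and
\begin{equation}\label{exp1}
Z^*=\sum_{j=0}^k\binom kj k^{-j}\sum_{{\bf c}\in\CC^j}Q({\bf c}).
\end{equation}

Next, color each $v$ independently and uniformly from $L(v)$. Let $X^c$ be the class of $c$, and extend it to a state $\xi^c$ by an independent uniform vector. Expanding $Z_L=\EE\prod_c(u+g)(\xi^c)$ gives
\begin{equation}\label{exp2}
Z_L=\sum_{j\ge0}\frac1{j!}\sum_{\substack{{\bf c}\in\CC^j\\ \text{entries distinct}}}Q_L({\bf c}),
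\quad
Q_L({\bf c})=\EE\Big[\prod_{t\le j}g(\xi^{c_t})\prod_{c\notin\{c_1,\dots,c_j\}}u(\xi^c)\Big].
\end{equation}

We claim that $Q_L({\bf c})=Q({\bf c})$ when $j\le k$ and the entries are distinct. For each $i$, choose a bijection $\pi_i:L_i\to[k]$ with $\pi_i(c_t)=t$ whenever $c_t\in L_i$. Couple the two experiments by letting the $i$-th coordinate of $\xi^c$ be the $i$-th coordinate of $\eta_{\pi_i(c)}$, for all $c\in L_i$. If $c\notin L_i$, then $W_i$ is disjoint from $X^c$ and is not heavy in $\xi^c$.

Under this coupling $X^{c_t}=Y_t\cap V_{c_t}$. Moreover, $\pi_i$ maps $L_i\setminus\{c_1,\dots,c_j\}$ onto $\{t:t>j\}\cup\{t\le j:c_t\notin L_i\}$. Hence
$$
\prod_{c\notin\{c_1,\dots,c_j\}}u(\xi^c)=\prod_{t\le j}u_{c_t}(\eta_t)\prod_{t>j}u(\eta_t).
$$
Since $u(\xi^{c_t})u_{c_t}(\eta_t)=u(\eta_t)$, we have $g(\xi^{c_t})u_{c_t}(\eta_t)=g_{c_t}(\eta_t)$. The claim follows.

Let $\Lambda_c=\EE|g_c|$ for a random state, let $\Lambda=\sum_c\Lambda_c$, and let $\eps_c=\sum_{T\subseteq V_c}\omega(T)p^{|T|}$. Each $T$ lies in at most $k$ of the sets $V_c$, so (\ref{mass}) gives $\eps_c\le\eps/k$ and $\sum_c\eps_c\le\eps$. Condition on $\eta_1$, and use Lemma~\ref{basic}(ii), fact $(*)$ and the disjointness of color classes. This yields
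\begin{equation}\label{Qb}
|Q({\bf c})|\le\Lambda_{c_1}\eps_{c_2}\cdots\eps_{c_j}\qquad(1\le j\le k).
\end{equation}

A similar bound holds for $Q_L$. We have $g(\xi^c)=g_c(\xi^c)$, so Lemma~\ref{basic}(ii) applies. In a random state, $g_c=g(X\cap V_c,\theta)\,u_c$. The two factors are independent, the first is distributed as $g(\xi^c)$, and $\EE u_c\ge\frac12$ by Lemma~\ref{basic}(i). Thus $\EE|g(\xi^c)|\le2\Lambda_c$, and conditioning on $\xi^{c_1}$ gives
\begin{equation}\label{QLb}
|Q_L({\bf c})|\le2\Lambda_{c_1}\eps_{c_2}\cdots\eps_{c_j}\qquad(j\ge1).
\end{equation}

Now compare the $j$-th terms of (\ref{exp1}) and (\ref{exp2}). They agree for $j\le1$. Let $2\le j\le k$. By (\ref{Qb}) and symmetry, the sum of $|Q({\bf c})|$ over all ${\bf c}$ is at most $\Lambda\eps^{j-1}$, and the sum over those with a repeated entry is at most $\binom j2\Lambda\eps^{j-1}/k$. Also $0\le1-j!\binom kjk^{-j}\le\binom j2/k$. So the $j$-th terms differ by at most
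$$
\frac{j(j-1)}{k}\cdot\frac{\Lambda\eps^{j-1}}{j!}.
$$
For $j>k$, the same bound follows from (\ref{QLb}), as $j(j-1)/k\ge2$. Summing over $j\ge2$, we get $|Z_L-Z^*|\le\eps\exp(\eps)\Lambda/k$.

Finally, $\sum_c|g_c|$ equals $k(1-f(X))-a$ if $B=\emptyset$, and $kf(X)+a$ otherwise. As $A_0\ge0$, we have $\Lambda\le k\Gamma_0+k\Gamma_1+A_1$. The result follows since $k\ge2$.
\end{proof}

\begin{pro}\label{step2}
$Z^*-Z_k\ge\frac1{15}\left(13A_0-3\Gamma_0+14A_1-\frac12\Gamma_1\right)$.
\end{pro}

\begin{proof}
For $j\in[k]$ and $X\subseteq V$, let
$$
K_j(X)=\EE\Big[\prod_{t<j}\bar h(Y_t)\prod_{t>j}f(Y_t)\ \Big|\ Y_j=X\Big],
\qquad K(X)=\frac1k\sum_{j=1}^kK_j(X).
$$
Replace $f$ by $h=f+a/k$ in one factor at a time. This shows that, for a random state $\xi=(X,\theta)$,
\begin{equation}\label{tele}
Z^*-Z_k=\EE[a(\xi)K(X)].
\end{equation}

Let $v\notin X$. Given $Y_j=X$, the other classes form a uniform $(k-1)$-coloring of $V\setminus X$. Deleting $v$ from its class produces their law given $Y_j=X\cup\{v\}$, and changes only one factor. By Lemma~\ref{basic}(iii), $|K_j(X\cup\{v\})-K_j(X)|$ is at most
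$$
\sum_{t\ne j}\sum_{T\ni v}\omega(T)\,
\EE\Big[{\bf 1}_{T\subseteq Y_t}\prod_{t'\ne j}\big(1+w(Y_{t'}\setminus T)\big)\ \Big|\ Y_j=X\Big].
$$
When the product is expanded, a term can be non-zero only if the members of $\TT$ in it, together with $T$, are pairwise disjoint. By $(*)$ and (\ref{mass}), the expectation is therefore at most $p^{|T|}(1+\eps/k)^{k-1}$. Hence
$$
|K(X\cup\{v\})-K(X)|\le d_v:=k\exp(\eps)\sum_{T\ni v}\omega(T)p^{|T|},
$$
and $\sum_vd_v\le\eps\exp(\eps)<\frac1{15}$ by (\ref{mass}). Since $K(V)=1$, for all $X$ we have
$$
\frac{14}{15}\le K(X)\le\frac{16}{15},\qquad|K(X)-K(\emptyset)|\le\sum_{v\in X}d_v.
$$

By Proposition~\ref{gain}(i) and (ii),
\begin{align*}
\EE[aK;B=\emptyset]&\ge K(\emptyset)A_0-\sum_vd_v\,\EE[\,|a|\,;B=\emptyset,\ v\in X]\\
&\ge\frac{14}{15}A_0-\frac{A_0+3\Gamma_0}{15}.
\end{align*}
By Proposition~\ref{gain}(iii), $\EE[aK;B\ne\emptyset]\ge\frac{14}{15}A_1-\frac1{30}\Gamma_1$. Adding these bounds and using (\ref{tele}) completes the proof.
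\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Propositions~\ref{step1} and~\ref{step2}, followed by Proposition~\ref{gain}(i) and (iv), give
$$
Z_L-Z_k\ge\frac{13A_0-4\Gamma_0+13.5A_1-1.5\Gamma_1}{15}\ge\frac{\Gamma_0+\Gamma_1}{45}\ge0.
$$
If $L$ is constant on each edge, then it is constant on each component, and $Z_L=Z_k$.

Otherwise, some edge $e$ meets two blocks. If $M_i(e)\le\frac14$ for all $i$, then the event $X=e$ shows that $\Gamma_0>0$. If $M_i(e)>\frac14$ for some $i$, then the event that $X=e\cap W_i$ and $\theta_i<M_i(e)$ shows that $\Gamma_1>0$, because a proper subset of $e$ contains no edge. In both cases $Z_L>Z_k$.

Finally, let $\hyh$ be $r$-uniform with $(k-1)^{r-1}\ge120rm$. Then $k\ge3$, so $80krm\le120(k-1)rm\le(k-1)^r$, which is (\ref{cond}).
\end{proof}

\section{$r=2$}\label{sec4}

In this section, $G=(V,E)$ is a graph with $n$ vertices and $m\ge2$ edges, and $L$ is a $k$-assignment with $k\ge10m/\log m$. If $\log m\le10$, then $k\ge m$ and Theorem~\ref{old1} applies. So we assume that $y:=(\log m)/10>1$. Put $\mu=m/k$ and $d=\sqrt{2m}$. Then
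\begin{equation}\label{num}
\mu\le y,\qquad\frac dk\le\sqrt2\,y\exp(-5y),\qquad\frac{d+1}k<0.01.
\end{equation}

Every subgraph of $G$ has minimum degree at most $d$. So we can order the vertices as $v_1,\dots,v_n$ such that the set $N_i$ of earlier neighbors of $v_i$ has size $d_i\le d$. Let $G_i$ be the subgraph induced by $v_1,\dots,v_i$, and put
$$
b_i=\sum_{v\in N_i}\alpha(vv_i),\qquad b=\sum_ib_i=\sum_{e\in E}\alpha(e).
$$

Color each $v$ independently and uniformly from $L(v)$. For $S\subseteq N_i$, let $\pi_i(S)$ be the probability that $G_{i-1}$ is properly colored and $S\cup\{v_i\}$ is monochromatic. Let $\pi_i^0(S)$ be the same probability when all lists are $[k]$. Define
$$
R_i=\sum_{S\subseteq N_i,\ |S|\ge2}|\pi_i(S)-\pi_i^0(S)|.
$$
We bound $R_i$ by means of the following inequality of Wang, Qian and Yan.

\begin{lem}[\cite{WQY20}; see also \cite{DZ}]\label{wqy}
For any hypergraph, any $k$-assignment $L$ and any edge set $A$,
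$$
0\le k^{c(A)}-\beta(A,L)\le k^{c(A)-1}\sum_{e\in A}\alpha(e).
$$
\end{lem}

\begin{pro}\label{rem}
$\sum_iR_i\le\exp(\mu)(\mu+2)\,db/k^3$.
\end{pro}

\begin{proof}
For $S\subseteq N_i$, let $S^*=\{vv_i:v\in S\}$. By inclusion-exclusion in $G_i$,
$$
\pi_i(S)-\pi_i^0(S)=k^{-i}\sum_{A\subseteq E(G_{i-1})}(-1)^{|A|}\left(\beta(A\cup S^*,L)-k^{c(A\cup S^*)}\right).
$$
We apply Whitney's broken-cycle cancellation~\cite{Whitney}. Order $E(G_{i-1})$. Given $A$, let $e$ be the first edge of $G_{i-1}$ whose ends are joined by a path consisting of edges of $S^*$ and edges of $A$ later than $e$. When $e$ exists, adding it to or removing it from $A$ changes neither the choice of $e$ nor the vertex sets of the components. So these terms cancel in pairs.

For each remaining $A$, the set $A\cup S^*$ is a forest with $i-|A|-|S|$ components. By Lemma~\ref{wqy},
\begin{align*}
|\pi_i(S)-\pi_i^0(S)|&\le\sum_{A\subseteq E(G_{i-1})}k^{-|A|-|S|-1}\sum_{e\in A\cup S^*}\alpha(e)\\
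&\le\exp(\mu)\,k^{-|S|-1}\Big(\frac bk+\sum_{v\in S}\alpha(vv_i)\Big).
\end{align*}
As $d_i\le k$, the sum of $k^{-|S|}$ over all $S\subseteq N_i$ with $|S|\ge2$ is at most $d_i^2/k^2$. The sum over those containing a given vertex is at most $2d/k^2$. Therefore
$$
R_i\le\exp(\mu)\left(\frac{bd_i^2}{k^4}+\frac{2db_i}{k^3}\right).
$$
The result follows from $\sum_id_i^2\le dm$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{graph}]
Put $\delta=\exp(-1.01\mu)$. Since $1-x\ge\exp(-1.01x)$ for $0\le x\le0.01$, we have $\prod_j(1-d_j/k)\ge\delta$.

Let $v\in N_i$ and $c\in L(v)$. Give $v$ the color $c$, and then color the rest of $G_{i-1}$ in order. Each vertex has at most $d+1$ previously colored neighbors, and these numbers have sum at most $m$. By (\ref{num}), with probability at least $\delta/k$ the vertex $v$ has color $c$ and $G_{i-1}$ is properly colored. Exactly $\alpha(vv_i)$ colors of $L(v)$ are missing from $L(v_i)$, so
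$$
\pi_i(\{v\})\le\frac{\pi_i(\emptyset)}k-\frac{\delta\,\alpha(vv_i)}{k^2},
\qquad\text{while}\qquad
\pi_i^0(\{v\})=\frac{\pi_i^0(\emptyset)}k.
$$

Let $D_i=k^{-i}(P(G_i,L)-P(G_i,k))$, with $D_0=0$. Then
$$
D_i=\sum_{S\subseteq N_i}(-1)^{|S|}\big(\pi_i(S)-\pi_i^0(S)\big)
\ge\Big(1-\frac{d_i}k\Big)D_{i-1}+\frac{\delta b_i}{k^2}-R_i.
$$
All products $\prod_{j>i}(1-d_j/k)$ lie in $[\delta,1]$. Iterating, and applying Proposition~\ref{rem} and (\ref{num}), we get
$$
D_n\ge\frac{\delta^2b}{k^2}-\sum_iR_i\ge\frac{\delta^2b}{k^2}\left(1-\sqrt2\,y(y+2)\exp(-1.98y)\right).
$$
The function $\sqrt2\,y(y+2)\exp(-1.98y)$ is decreasing for $y\ge1$ and is less than $0.6$ at $y=1$. Hence $D_n\ge0$.
\end{proof}

\section{Hypergraphs with $P_l(\hyh,k)<P(\hyh,k)$}\label{sec5}

In most proper colorings of $K_{2,t}$ with $t$ large, the two vertices of degree $t$ have the same color. Kaul et al.~\cite{Kaul} used this graph for their lower bound of order $\sqrt m$. In this section, we arrange three $r$-uniform versions of it in a triangle.

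\begin{proof}[Proof of Theorem~\ref{lower}]
Let $N=k^{r-1}$ and $t=\lceil3N\log k\rceil$. As $N\log k>1$, we have $12t\le m$.

Take vertices $x_1,x_2,x_3$ with $L(x_i)=[k+1]\setminus\{i\}$. For each of the six ordered pairs $(i,j)$ of distinct indices, add $t$ disjoint sets $C$ of $r-1$ new vertices. For each such $C$, add the edges $C\cup\{x_i\}$ and $C\cup\{x_j\}$, and give the vertices of $C$ the list $L(x_i)$. The resulting hypergraph $\hyh$ is connected and has $12t$ edges. Counting only the colorings that are constant on $\{x_1,x_2,x_3\}$, we have
$$
P(\hyh,k)\ge k(N-1)^{6t}.
$$

Now give each $x_i$ a color $c_i\in L(x_i)$. A set $C$ belonging to $(i,j)$ has $N-1$ admissible colorings if $c_j\in\{c_i,i\}$, and $N-2$ otherwise. There are $k-2$ constant triples $(c_1,c_2,c_3)$. In any other triple, some $c_j$ differs from both other entries. As $c_j$ cannot equal both indices different from $j$, some pair $(i,j)$ has $c_j\notin\{c_i,i\}$. Since $(1-\frac1{N-1})^t\le\exp(-t/N)\le k^{-3}$,
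$$
P(\hyh,L)\le(k-2)(N-1)^{6t}+k^3(N-1)^{5t}(N-2)^t\le(k-1)(N-1)^{6t}.
$$

Finally, add $m-12t$ edges, each consisting of $x_1$ and $r-1$ new vertices with list $L(x_1)$. Each of them multiplies both counts by $N-1>0$.
\end{proof}

\section{$k\ge10\Delta$ or $k\ge4n$}\label{sec6}

In this section, $\hyh=(V,E)$ has $n$ vertices and maximum degree $\Delta\ge1$, and $L$ is a $k$-assignment. We use the interpolation that Zhang and Dong~\cite{ZD26} introduced for graphs, which builds on Sokal's expansion~\cite{Sokal}. In place of their estimates by spanning trees, we order the edges by $\alpha$ and apply deletion-contraction.

For $0\le t\le1$ and $U\subseteq V$, let
$$
\Phi_t(U)=\sum_{A\subseteq E:\ V(A)\subseteq U}(-1)^{|A|}\prod_K\frac{k-t\alpha(K)}{k^{|K|}},
$$
where $K$ runs over the vertex sets of the components of $(U,A)$. Then $\Phi_t(\emptyset)=1$. By (\ref{ie}), $k^n\Phi_0(V)=P(\hyh,k)$ and $k^n\Phi_1(V)=P(\hyh,L)$.

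For $\emptyset\ne K\subseteq V$, $F\subseteq E$ and a function $\psi$ on vertex sets, put
$$
\Psi(K,F)=\sum_A(-1)^{|A|}\psi(K\cup V(A)),
$$
where the sum is over all $A\subseteq F$ such that the set system $A\cup\{K\}$ is connected. If no edge of $F$ meets $K$, then $\Psi(K,F)=\psi(K)$. If $e\in F$ meets $K$, then
\begin{equation}\label{dc}
\Psi(K,F)=\Psi(K,F\setminus\{e\})-\Psi(K\cup e,F\setminus\{e\}).
\end{equation}
In particular, $\Psi(K,F)=0$ if $K$ contains an edge of $F$.

\begin{lem}\label{grow}
Let $x>0$, and assume that $K$ contains no edge of $F$. Suppose that for all $K'$ with $K\subseteq K'\subseteq K\cup V(F)$, we have $\psi(K')\ge0$, and $\psi(K'\cup e)\le x^{|e\setminus K'|}\psi(K')$ for each $e\in F$ meeting $K'$.
\begin{enumerate}
\item If $nx\le1$, then $(1-nx)\psi(K)\le\Psi(K,F)\le\psi(K)$.
\item If $x\exp(\Delta y)\le y\le1$, then
$$
|\Psi(K,F)-\psi(K)|\le\big(\exp(b(K,F))-1\big)\psi(K),
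$$
where $b(K,F)=\sum_{e\in F:\,e\cap K\ne\emptyset}y^{|e\setminus K|}$.
\end{enumerate}
\end{lem}

\begin{proof}
We use induction on $|F|$. Both statements are trivial if no edge of $F$ meets $K$.

(i) Let $e_1,\dots,e_l$ be the edges of $F$ meeting $K$. If $e_i\setminus K\subseteq e_j\setminus K$ with $i\ne j$, then $\Psi(K\cup e_j,F\setminus\{e_j\})=0$, and by (\ref{dc}) we may delete $e_j$. So assume that the sets $e_j\setminus K$ are distinct and form an antichain. The LYM inequality~\cite{Lubell} then says that $\sum_j\binom n{|e_j\setminus K|}^{-1}\le1$. Hence
$$
\sum_jx^{|e_j\setminus K|}\le\max_{i\ge1}\binom nix^i\le nx.
$$
By (\ref{dc}),
$$
\Psi(K,F)=\psi(K)-\sum_j\Psi(K\cup e_j,F\setminus\{e_1,\dots,e_j\}).
$$
The $j$-th summand either vanishes or, by induction, lies between $0$ and $\psi(K\cup e_j)\le x^{|e_j\setminus K|}\psi(K)$. This proves (i).

(ii) Let $e\in F$ meet $K$, and put $i=|e\setminus K|$, $F'=F\setminus\{e\}$ and $b'=b(K,F')$. If $K\cup e$ contains an edge of $F'$, then $\Psi(K\cup e,F')=0$. Otherwise $b(K\cup e,F')\le b'+i\Delta y$, since at most $i\Delta$ edges meet $e\setminus K$ and each contributes at most $y$. In both cases, by induction,
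$$
|\Psi(K\cup e,F')|\le\exp(b'+i\Delta y)\,x^i\psi(K)\le\exp(b')\,y^i\psi(K).
$$
Now (\ref{dc}) and induction give $|\Psi(K,F)-\psi(K)|\le(\exp(b')(1+y^i)-1)\psi(K)$. As $b(K,F)=b'+y^i$, (ii) follows.
\end{proof}

From now on, assume one of the two conditions of Theorem~\ref{degree}. Let $\lambda=2$ in the case $k\ge4n$, and $\lambda=6/5$ in the case $k\ge10\Delta$.

\begin{pro}\label{ratio}
$\Phi_t(U)\ge\Phi_t(U\setminus\{v\})/\lambda>0$ for all $v\in U\subseteq V$ and $0\le t\le1$.
\end{pro}

\begin{proof}
We use induction on $|U|$. Let $F$ be the set of edges inside $U$, and for $v\in K\subseteq U$ let
$$
\psi(K)=(k-t\alpha(K))k^{-|K|}\Phi_t(U\setminus K).
$$
Separating the component containing $v$ gives $\Phi_t(U)=\Psi(\{v\},F)$, and $\psi(\{v\})=\Phi_t(U\setminus\{v\})$. By induction, and since $\alpha$ is increasing, the hypothesis of Lemma~\ref{grow} holds for any $x\ge\lambda/k$.

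If $k\ge4n$, apply Lemma~\ref{grow}(i) with $x=1/(2n)$. If $k\ge10\Delta$, apply Lemma~\ref{grow}(ii) with $x=0.12/\Delta$ and $y=0.14/\Delta$. Here $0.12\exp(0.14)<0.14$, $b(\{v\},F)\le0.14$ and $2-\exp(0.14)>5/6$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{degree}]
The case $E=\emptyset$ is trivial. Otherwise, list the edges as $e_1,\dots,e_m$ with $\alpha(e_1)\le\dots\le\alpha(e_m)$. Let $F_j=\{e_1,\dots,e_{j-1}\}$ and
$$
\psi(K)=\alpha(K)k^{-|K|}\Phi_t(V\setminus K).
$$
Differentiate $\Phi_t(V)$, and group the connected edge sets by their last edge:
$$
\frac{d}{dt}\Phi_t(V)=\sum_{\substack{\emptyset\ne A\subseteq E\\A\text{ connected}}}(-1)^{|A|-1}\psi(V(A))=\sum_{j=1}^m\Psi(e_j,F_j).
$$
It suffices to show that every $\Psi(e_j,F_j)$ is non-negative.

Let $K\supseteq e_j$, and let $e\in F_j$ meet $K$ in a vertex $v$. The common colors of $K$ and those of $e$ are subsets of $L(v)$, so
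$$
\alpha(K\cup e)\le\alpha(K)+\alpha(e)\le\alpha(K)+\alpha(e_j)\le2\alpha(K).
$$
By Proposition~\ref{ratio}, the hypothesis of Lemma~\ref{grow} holds for $(e_j,F_j)$ and any $x\ge2\lambda/k$. If $k\ge4n$, then Lemma~\ref{grow}(i) with $x=1/n$ finishes the proof.

Now let $\hyh$ be $r$-uniform and $k\ge10\Delta$. Take $x=0.24/\Delta$ and $y=0.34/\Delta$, and note that $0.24\exp(0.34)<0.34$. As $y\le\frac12$, for $1\le i\le r-1$ we have
$$
y^{r-i}\le\frac{y}{r-i}\le\frac{iy}{r-1}.
$$
Hence
$$
b(e_j,F_j)\le\frac y{r-1}\sum_{e\in F_j}|e\cap e_j|\le\frac{r\Delta y}{r-1}\le0.68<\log2.
$$
Lemma~\ref{grow}(ii) now gives $\Psi(e_j,F_j)\ge0$.
\end{proof}

\section{Further study}

For $r\ge3$, the two bounds in Corollary~\ref{cor} still differ by a factor of order $(\log m)^{1/(r-1)}$.

\begin{prob}
Is $\tau_r(m)=\Theta\big((m/\log m)^{1/(r-1)}\big)$ for each fixed $r\ge3$, as it is for $r=2$?
\end{prob}

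It would also be interesting to have a local version of Theorem~\ref{main}.

\begin{prob}
For fixed $r\ge3$, is $\tau'(\hyh)=O(\Delta^{1/(r-1)})$ for all $r$-uniform hypergraphs $\hyh$ of maximum degree $\Delta$?
\end{prob}

Finally, Dong and Zhang~\cite{DZ} asked whether $k\ge n$ always implies $P_l(\hyh,k)=P(\hyh,k)$. Theorem~\ref{degree} comes within a factor of $4$ of this, but does not settle the question.

\end{document}
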